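\documentclass[a4paper,UKenglish]{lipics-v2019}
\hideLIPIcs
\nolinenumbers

\newcommand{\Rpos}{\mathbb{R}_{\ge 0}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\init}{\mathit{init}}
\newcommand{\last}{\mathit{last}}
\newcommand{\loc}{\mathsf{local}}
\newcommand{\sync}{\operatorname{sync}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\abs}{\mathfrak{a}}
\newcommand{\fleq}{\preccurlyeq}
\newcommand{\up}{{\uparrow}}
\newcommand{\gstep}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\lstep}[1]{\stackrel{#1}{\longrightarrow}}

\title{A short correctness proof for local sync graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
  Local sync graphs were introduced by Govind, Herbreteau, Srivathsan and
  Walukiewicz in 2019 to solve the reachability problem for networks of
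  timed automata. Their soundness was established by recovering a
  local-time run from a path in the graph, permuting its actions and
  delays, and converting the result to a global-time run.

  We give a proof of soundness and completeness that needs none of these
  steps. It rests on one invariant: each configuration in the graph has
  the state and the reset dates produced by an ordinary global run, in
  which no process acts later than its local time. An action preserves the
  invariant because it can be inserted into this run at its date. The
  invariant also describes local zones exactly, which yields the theorem
  on aggregated zones from the same paper.
\end{abstract}

\section{Introduction}

Reachability in timed automata~\cite{AD94} is usually decided by exploring
zones, which are sets of clock valuations given by difference constraints.
In a network of automata, zones record the order in which unrelated
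actions took place, and this can multiply their number. The local-time
semantics of Bengtsson et al.~\cite{BJLY98} removes the problem by giving
each process its own time. The resulting local zone graph may be infinite.
Govind et al.~\cite{GHSW19} prune it by applying a standard subsumption
test to those valuations in which all local times agree. They call the
outcome a \emph{local sync graph}, and their main theorem says that it is
sound and complete for reachability.

The delicate half is soundness, since a path in the graph need not be
executable in global time. Suppose that process $A_1$ can do $a$ only at
date $3$, while $A_2$ can do $b_1$ at date $1$ and then $b_2$ at date $4$.
The local zone graph has a path $b_1b_2a$, although no global run has this
order. Still, as we walk along the path we can keep a global run at hand:
\begin{center}
  \begin{tabular}{lcl}
    path & local times of $A_1,A_2$ & global run\\ \hline
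    $b_1$ & $0,\ 1$ & $(b_1,1)$\\
    $b_1b_2$ & $0,\ 4$ & $(b_1,1)\,(b_2,4)$\\
    $b_1b_2a$ & $3,\ 4$ & $(b_1,1)\,(a,3)\,(b_2,4)$
  \end{tabular}
\end{center}
In the last line, $a$ is inserted in the middle of the run. This does no
harm because $A_1$ does nothing in the run after its local time. Our
soundness proof consists of checking that this is always the case.

\subparagraph*{Summary of results:}
\begin{itemize}
\item We prove that local sync graphs are sound and complete
  (Theorem~\ref{thm:main}), for all networks and all simulations allowed
  in~\cite{GHSW19}. Apart from unfolding definitions, the proof uses only
  the insertion step illustrated above (Lemma~\ref{lem:insert}). No result
  from the literature is needed.
\item We describe local zones exactly in terms of global runs
  (Theorem~\ref{thm:exact}). Commutativity of local zones and the theorem
  of~\cite{GHSW19} on aggregated zones can be read off this description.
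  This part, Section~\ref{sec:exact}, is not used for
  Theorem~\ref{thm:main}.
\end{itemize}

\subparagraph*{Related work:}
The soundness proof in~\cite{GHSW19} has five stages. It shows that
independent actions commute in local runs, which involves redistributing
the delays between them. It extends this to equivalent sequences. It then
puts a local run in order of execution times, and converts the ordered run
to a global one by induction. Finally, pre and post properties of local
zones connect paths in the graph to local runs. Lemma~\ref{lem:insert}
replaces all five stages. Since it concerns a single step, it applies
directly to the edges of the graph, and local runs never have to be
defined. Of commutation, we keep only the fact that updates of disjoint
sets of variables commute.

The idea of obtaining a global run by ordering actions by date is not new,
and our invariant can be seen as an insertion sort. The idea goes back to
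Bengtsson et al.~\cite{BJLY98}; see also Minea~\cite{Min99}. The approach
closest to ours is that of Lugiez et al.~\cite{LNZ05}. They work with timed
words in which only dependent actions must have ordered dates, and their
event zones retain the dates of certain last events. Ben Salah et
al.~\cite{BBM06} describe all interleavings of a sequence by constraints on
dates, and deduce that the union of the corresponding zones is a zone. The
representation of clocks by reset dates is taken from~\cite{GHSW19}. Our
completeness argument is the usual one for subsumption by
simulation~\cite{HSW16,GHSW19}, shortened by choosing a minimal run. What
we contribute is the invariant, and the reduction of the proof to it.

Later work on local time treats abstractions suited to partial-order
methods~\cite{GHSW22} and B\"uchi conditions~\cite{HSW22}. We know of no
shorter proof of Theorem~\ref{thm:main}, but our step-by-step comparison is
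with~\cite{GHSW19} only.

\section{Networks of timed automata}

We recall the model and its two semantics. The definitions are those
of~\cite{GHSW19}, written so that time is kept apart from the rest of a
configuration.

\begin{definition}[Network]
  A network $\Nn$ consists of processes $p=1,\dots,k$. Process $p$ has
  finite sets $Q_p$ of states, $\Sigma_p$ of actions and $X_p$ of clocks,
  an initial state, and finitely many transitions $(b,r,g,R,r')$. Here
  $b\in\Sigma_p$, $r,r'\in Q_p$, $R\subseteq X_p$, and the guard $g$ is a
  conjunction of comparisons between clocks of $X_p$ and natural numbers.
  The sets $X_p$ are pairwise disjoint.
\end{definition}

Let $Q=\prod_pQ_p$ and $X=\bigcup_pX_p$. The domain of an action $b$ is the
non-empty set $\dom(b)=\{p\mid b\in\Sigma_p\}$. A \emph{move} $e$ with
label $b$ is a choice of a transition $(b,r_p,g_p,R_p,r'_p)$ for each
$p\in\dom(b)$. We put $\dom(e)=\dom(b)$. An \emph{event} is a pair
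$(e,\theta)$ of a move and a date $\theta\in\Rpos$; it \emph{involves} the
processes of $\dom(e)$. Moves or events are \emph{independent} if their
domains are disjoint.

A \emph{snapshot} is a pair $s=(q,o)$ of a state $q\in Q$ and a function
$o:X\to\Rpos$ that gives the date at which each clock was last reset. The
snapshot $s\cdot(e,\theta)$ is defined when, for every $p\in\dom(e)$, we
have $q(p)=r_p$ and $g_p$ holds for the clock values $\theta-o(x)$. It is
then obtained from $s$ by setting $q(p):=r'_p$ and $o(x):=\theta$, for
$p\in\dom(e)$ and $x\in R_p$. For a sequence $\rho$ of events, with dates
in any order, $s\cdot\rho$ is the result of applying them one after
another.

An event tests and changes only the states and reset dates of the processes
it involves. So independent events act on disjoint coordinates of a
snapshot. Consequently, if $e$ is independent of all events in a sequence
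$\beta$, then
\begin{equation}\label{eq:commute}
  s\cdot(e,\theta)\,\beta \;=\; s\cdot\beta\,(e,\theta),
\end{equation}
and each side is defined exactly when the other is.

\begin{definition}[Global-time semantics]
  A \emph{global configuration} is a pair $(s,t)$ of a snapshot and a time
  $t\in\Rpos$ that is at least every reset date of $s$. A delay followed by
  a move $e$ gives a step $(s,t)\gstep{e}(s\cdot(e,\theta),\theta)$, where
  $\theta\ge t$. A \emph{run} is a finite sequence of such steps followed
  by a delay.
\end{definition}

Thus a run from $(s_0,t_0)$ is given by a final time and a
\emph{schedule}: a sequence $\rho=(e_1,\theta_1)\dots(e_n,\theta_n)$ such
that $t_0\le\theta_1\le\dots\le\theta_n$ and $s_0\cdot\rho$ is defined. The
run ends in $(s_0\cdot\rho,t)$, where the final time $t$ can be any number
that is at least $t_0$ and all the $\theta_i$. In the initial configuration
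$c^\init$, each process is in its initial state, and the time and all reset
dates are $0$. A state is \emph{reachable} if some run from $c^\init$ ends
in it.

\subsection{Local-time semantics}

\begin{definition}[Local steps]
  A \emph{local configuration} is a pair $(s,\tau)$ of a snapshot and a
  vector $\tau\in\Rpos^k$ of local times, such that $\tau_p$ is at least
  the reset date of every clock in $X_p$. A \emph{local delay} replaces
  $\tau$ by any $\tau'\ge\tau$, in the coordinatewise order. A move $e$
  gives a \emph{local action} $(s,\tau)\lstep{e}(s\cdot(e,\theta),\tau)$
  provided that $\tau_p=\theta$ for all $p\in\dom(e)$.
\end{definition}

In the notation of~\cite{GHSW19}, $o(x)$ is the value of the offset
variable $\widetilde x$, and $\tau_p$ is the value of the reference clock
$t_p$. There, guards and resets of process $p$ are evaluated at time
$\tau_p$. This agrees with our definition, since $\tau_p=\theta$ for every
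process that takes part in the move.

For a global configuration we write $\loc(s,t)=(s,(t,\dots,t))$. For a set
$W$ of local configurations, $\sync(W)=\{c\mid\loc(c)\in W\}$ is its
synchronized part, viewed as a set of global configurations.

\subsection{Global runs as witnesses}

Let $\rho$ be a schedule from $(s_0,t_0)$. We write $\last_p(\rho)$ for the
date of the last event of $\rho$ that involves $p$, or $t_0$ if there is no
such event.

\begin{definition}[Witness]
  The schedule $\rho$ \emph{witnesses} $(s,\tau)$ if $s=s_0\cdot\rho$ and
  $\last_p(\rho)\le\tau_p$ for every process $p$.
\end{definition}

A witness remains a witness after a local delay, as the delay only
increases $\tau$. Local actions are handled by the next lemma.

\begin{lemma}[Insertion]\label{lem:insert}
  Suppose that $\rho$ witnesses $(s,\tau)$ and that
  $(s,\tau)\lstep{e}(s',\tau)$ at date $\theta$. Then $\rho=\alpha\beta$,
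  where all events of $\beta$ are independent of $e$, and
  $\alpha\,(e,\theta)\,\beta$ is a schedule that witnesses $(s',\tau)$.
\end{lemma}
\begin{proof}
  Let $\alpha$ consist of the events of $\rho$ with date at most $\theta$,
  and $\beta$ of the later ones. For $p\in\dom(e)$ we have
  $t_0\le\last_p(\rho)\le\tau_p=\theta$, so no event of $\beta$ involves
  $p$. By~\eqref{eq:commute},
  \[
    s_0\cdot\alpha\,(e,\theta)\,\beta
    \;=\; s_0\cdot\alpha\beta\,(e,\theta)
    \;=\; s\cdot(e,\theta)\;=\;s'.
  \]
  The dates in $\alpha\,(e,\theta)\,\beta$ are non-decreasing and at least
  $t_0$, so this sequence is a schedule. The value of $\last_p$ becomes
  $\theta=\tau_p$ for $p\in\dom(e)$, and is unchanged for the other
  processes.
\end{proof}

\section{Zone graphs}

A node of the local zone graph is a state $q$ together with a set
$\mathsf Z$ of pairs $(o,\tau)$, its local zone. We regard the node as the
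set of local configurations $((q,o),\tau)$ with $(o,\tau)\in\mathsf Z$.
Local zones can be represented by difference constraints~\cite{BJLY98}.
This matters for an implementation but plays no role in our proofs.

For a set $W$ of local configurations, let $W\up$ be its closure under
local delays, and let
\[
  \Post_e(W)=\{\gamma'\mid \gamma\lstep{e}\gamma'
  \text{ for some }\gamma\in W\}\up .
\]
In terms of zones, $\Post_e$ intersects with the guards of $e$ and with the
equality of the local times in $\dom(e)$, performs the resets, and lets
local time elapse.

\begin{definition}[Local zone graph]
  The local zone graph of $\Nn$ has the initial node
  $\{\loc(c^\init)\}\up$, and an edge from a node $W$ to $\Post_e(W)$ for
  each move $e$ whose source states agree with the state of $W$.
\end{definition}

It will not matter whether edges to empty nodes are kept. For every node
$W$,
\begin{equation}\label{eq:follow}
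  c\in\sync(W)\ \text{ and }\ c\gstep{e}c'
  \quad\text{imply}\quad c'\in\sync(\Post_e(W)).
\end{equation}
Indeed, let $c=(s,t)$ and let $\theta\ge t$ be the date of the step. Since
$W$ is closed under local delays, it contains $\loc(s,\theta)$, and
$\loc(s,\theta)\lstep{e}\loc(c')$.

\section{What does a local zone contain?}\label{sec:exact}

Lemma~\ref{lem:insert} provides a witness for every configuration in a
local zone. In this section we show that having a witness is also
sufficient for membership.

For sequences of moves, write $u\sim w$ if $w$ results from $u$ by
exchanges of adjacent independent moves. The \emph{word} of a schedule is
its sequence of moves. Fix a set $C$ of global configurations with a common
state, for example a node of the standard zone graph. Define
$W_\varepsilon=\loc(C)\up$ and $W_{ue}=\Post_e(W_u)$.

\begin{theorem}\label{thm:exact}
  A local configuration belongs to $W_u$ iff it is witnessed by a schedule
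  that starts in $C$ and whose word is equivalent to $u$.
\end{theorem}
\begin{proof}
  We use induction on $u$. The empty schedule from $c$ witnesses exactly
  the elements of $\{\loc(c)\}\up$, which settles $u=\varepsilon$. In the
  step from $u$ to $ue$, the forward implication is
  Lemma~\ref{lem:insert}: the word of $\alpha\,(e,\theta)\,\beta$ is
  equivalent to the word of $\alpha\beta$ followed by $e$.

  For the converse we undo the insertion. Let $\rho$ be a schedule from
  $(s_0,t_0)\in C$ that witnesses $(s,\tau)$ and has a word equivalent to
  $ue$. Follow the last letter of $ue$ through the exchanges. It crosses
  only independent moves, so $\rho=\alpha\,(e,\theta)\,\beta$, where the
  events of $\beta$ are independent of $e$ and the word of $\alpha\beta$ is
  equivalent to $u$. By~\eqref{eq:commute}, the snapshot
  $s^-=s_0\cdot\alpha\beta$ is defined and $s=s^-\cdot(e,\theta)$.

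  Put $\tau^-_p=\theta$ for $p\in\dom(e)$, and $\tau^-_p=\tau_p$ otherwise.
  The processes of $\dom(e)$ are not involved in $\beta$, so
  $\last_p(\alpha\beta)\le\tau^-_p$ for all $p$. The reset dates of $p$ in
  $s^-$ are at most $\last_p(\alpha\beta)$. Hence $(s^-,\tau^-)$ is a local
  configuration witnessed by $\alpha\beta$, and it lies in $W_u$ by
  induction. Now $(s^-,\tau^-)\lstep{e}(s,\tau^-)$. Moreover
  $\tau^-\le\tau$, because $\theta=\last_p(\rho)\le\tau_p$ for
  $p\in\dom(e)$. So $(s,\tau)\in W_{ue}$.
\end{proof}

The \emph{aggregated zone} $MZ(C,u)$ of~\cite{BBM06,GHSW19} is the set of
final configurations of the global runs that start in $C$ and have a word
equivalent to $u$.

\begin{corollary}[\cite{BJLY98,GHSW19}]\label{cor:aggregated}
  If $u\sim w$ then $W_u=W_w$. Moreover, $\sync(W_u)=MZ(C,u)$.
\end{corollary}
\begin{proof}
  The condition in Theorem~\ref{thm:exact} depends only on the equivalence
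  class of $u$. A schedule $\rho$ from $(s_0,t_0)$ witnesses $\loc(s,t)$
  iff $s=s_0\cdot\rho$ and $t$ is at least $t_0$ and all dates of $\rho$.
  This says that $\rho$ is the schedule of a run ending in $(s,t)$.
\end{proof}

In~\cite{GHSW19} these statements are written for sequences of actions,
which amounts to the same when the actions determine the moves. In general,
one takes the union over all sequences of moves with the given labels.

\section{Correctness of local sync graphs}\label{sec:main}

Local sync graphs cut off the exploration by means of a simulation on
global configurations. Write $c\gstep{}c'$ if $c\gstep{e}c'$ for some move
$e$. A \emph{time-abstract simulation} is a relation $\fleq$ between global
configurations with equal states such that, whenever $c\fleq d$ and
$c\gstep{}c'$, there is a step $d\gstep{}d'$ with $c'\fleq d'$. The
simulations of~\cite{GHSW19} are the special case in which the relation
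does not depend on the state and matching steps have the same label.
Applying the definition $n$ times, we get:
\begin{equation}\label{eq:sim}
  \text{if $c\fleq d$ and $c$ reaches a state $q$ in $n$ moves, then so
  does $d$.}
\end{equation}
As in the theorem of~\cite{GHSW19}, the abstraction is the one induced by a
simulation: $\abs(C)=\{c\mid c\fleq d\text{ for some }d\in C\}$.

\begin{definition}[Local sync graph~\cite{GHSW19}]
  A \emph{local sync graph} $G$ based on $\abs$ is a part of the local zone
  graph, or of its unfolding into a tree, such that:
  \begin{description}
  \item[C0] the nodes of $G$ are divided into \emph{covered} and
    \emph{uncovered} ones;
  \item[C1] $G$ contains the initial node, which is uncovered;
  \item[C2] all nodes can be reached in $G$ from the initial node;
  \item[C3] an uncovered node keeps all its outgoing edges in $G$;
  \item[C4] a covered node $W$ has no outgoing edge in $G$, and
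    $\sync(W)\subseteq\abs(\sync(W'))$ for some uncovered node $W'$ with
    the same state.
  \end{description}
\end{definition}

\begin{theorem}[Soundness and completeness~\cite{GHSW19}]\label{thm:main}
  Let $G$ be any local sync graph of a network $\Nn$. A state $q$ is
  reachable in $\Nn$ iff some non-empty node with state $q$ is reachable
  from the initial node of $G$.
\end{theorem}
\begin{proof}
  \emph{Soundness.} The empty schedule from $c^\init$ witnesses
  $\loc(c^\init)$. Having a witness from $c^\init$ is preserved by local
  delays and, by Lemma~\ref{lem:insert}, by local actions. So this property
  holds throughout the initial node and passes from $W$ to $\Post_e(W)$. A
  reachable non-empty node with state $q$ therefore contains a
  configuration with a witness. That witness is the schedule of a global
  run from $c^\init$ to $q$.

  \emph{Completeness.} Let $q$ be reachable. Consider the global runs that
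  end in $q$ and start in $\sync(W)$ for some node $W$ of $G$. By C1 there
  is such a run. Take one with the fewest moves. By C4 and~\eqref{eq:sim}
  we may assume that $W$ is uncovered. If the run began with a step
  $c\gstep{e}c'$, then $c'\in\sync(\Post_e(W))$ by~\eqref{eq:follow}, and
  $\Post_e(W)$ would be a node of $G$ by C3. The rest of the run would
  contradict minimality. So the run has no moves. Thus $W$ is non-empty and
  has state $q$, and it is reachable by C2.
\end{proof}

The definition in~\cite{GHSW19} also asks that $G$ be a tree, and that
$\abs$ be extensive and idempotent with finite range. The proof above uses
none of this. A finite range is what makes the algorithm terminate. If $G$
is built by covering each new node whenever C4 allows it, and $\abs$ is
extensive, then the uncovered nodes with a given state have pairwise
different sets $\abs(\sync(W))$. So there are finitely many of them, and
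each has finitely many successors.

\section{Conclusions}

The soundness of local sync graphs follows from one invariant, and their
completeness from the choice of a shortest run. The invariant reads a local
time as a date after which the process is idle in some global run. By
Theorem~\ref{thm:exact}, this reading accounts for everything a local zone
contains.

The particular form of guards and resets enters the correctness proof only
through~\eqref{eq:commute}. The argument therefore also covers, for
instance, guards that compare two clocks of the same process, given a
simulation for such guards. It does not cover clocks shared between
processes with otherwise independent moves, where~\eqref{eq:commute} can
fail.

\end{document}
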